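\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathcal I}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\ve}{\varepsilon}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\iv}[1]{[\![#1]\!]}

\begin{document}

\title[Optimal covering multiplicities in zero-sum problems]
{Optimal covering multiplicities in zero-sum problems for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B75; Secondary 11B25, 20D15, 20D60}

\begin{abstract}
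Z.-W. Sun proved a zero-sum theorem for abelian $p$-groups in which the length of a sequence is replaced by the multiplicity of a cover of $\Z$. We extend it to all finite $p$-groups, weaken the covering hypothesis to an averaged one, and obtain the best possible lower bound for the number of solutions. For every finite $p$-group, the multiplicity needed is exactly the Loewy length of the modular group algebra. We then consider an arbitrary finite group $G$ and an arbitrary target set $B\se G$. Let $\tau(G,B)$ be the least $m$ such that, for every $m$-cover $\{a_s(n_s)\}_{s=1}^k$ and all $m_s\in\Z$ and $c_s\in G$, some nonempty $I$ satisfies $\sum_{s\in I}m_s/n_s\in\Z$ and $\prod_{s\in I}c_s\in B$. We prove that $\tau(G,B)$ is exactly the minimum, over all primes $p$, of the corresponding constants for the largest $p$-quotients $G/O^p(G)$. In particular, $\tau(G,B)$ is finite if and only if $B$ contains some $O^p(G)$.
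\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, written multiplicatively. For $c_1,\ldots,c_k\in G$ and $I\se[1,k]=\{1,\ldots,k\}$, put $c_I=\prod_{s\in I}c_s$, the factors being taken in increasing order of $s$. If $G$ is abelian, its \emph{Davenport constant} $D(G)$ is the least $k$ such that we always have $c_I=1$ for some $I\ne\emptyset$. For an abelian group $G$ with invariant factors $d_1,\ldots,d_r$, set $d^*(G)=\sum_{i=1}^r(d_i-1)$. Olson \cite{O} proved that $D(G)=d^*(G)+1$ for abelian $p$-groups. This formula is special to $p$-groups: Gao, Geroldinger, Wang and Zeng \cite{GGWZ} recently showed that it fails for $\Z_n^r=(\Z/n\Z)^r$ whenever $n$ is not a prime power and $r$ is large.

Now let $G$ be any finite $p$-group, and let $J$ be the augmentation ideal of $\F_p[G]$. This ideal is nilpotent, and the least $L$ with $J^L=0$ is the \emph{Loewy length} $L(G)$. It was computed by Jennings \cite{J}. We have $L(G)\le|G|$, and $L(G)=d^*(G)+1$ when $G$ is abelian.

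\begin{theorem}[Dimitrov \cite{D}]
If $G$ is a finite $p$-group, $k\ge L(G)$ and $c_1,\ldots,c_k\in G$, then $c_I=1$ for some nonempty $I\se[1,k]$.
\end{theorem}

Next we recall covers of the integers. Write $\N=\{0,1,\ldots\}$, $\Z^+=\{1,2,\ldots\}$ and $a(n)=a+n\Z$. For a system
\begin{equation}\label{A}
A=\{a_s(n_s)\}_{s=1}^k
\end{equation}
of residue classes, let $w_A(x)$ be the number of $s$ with $x\in a_s(n_s)$, and let $m(A)=\min_{x\in\Z}w_A(x)$. The system is an \emph{$m$-cover} if $m(A)\ge m$, and an \emph{exact $m$-cover} if $w_A$ is identically $m$. When integers $m_1,\ldots,m_k$ are given, we write
\[
\sigma(I)=\sum_{s\in I}\frac{m_s}{n_s}\qquad(I\se[1,k]).
\]
Zhang \cite{Z} found that for every $1$-cover some nonempty subsum of $\sum_s1/n_s$ is an integer. The main theorem of Sun \cite{S} contains both this fact and Olson's bound.

\begin{theorem}[Sun {\cite[Theorem 2.1]{S}}]\label{sun}
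Let $G$ be a finite abelian $p$-group, let $h\in\N$, and let \eqref{A} be a $(d^*(G)+p^h)$-cover. For any $c,c_1,\ldots,c_k\in G$, $m_1,\ldots,m_k\in\Z$ and $\alpha\in\Q$, the number of $I\se[1,k]$ with $c_I=c$ and $\sigma(I)\in\alpha+p^h\Z$ is different from $1$.
\end{theorem}

For the trivial group and $h=0$, the sharp count is known.

\begin{theorem}[Pan and Sun \cite{PS}]\label{pansun}
Let \eqref{A} be an $m$-cover, and let $m_1,\ldots,m_k\in\Z$ and $\alpha\in\Q$. The number of $I\se[1,k]$ with $\sigma(I)\in\alpha+\Z$ is either $0$ or at least $2^m$.
\end{theorem}

This paper has two aims. The first is a common extension of Theorems 1.1--1.3 which is sharp for every finite $p$-group. The second is to find out what survives for other finite groups, even when the condition $c_I=1$ is relaxed to $c_I\in B$ for an arbitrary set $B$. It turns out that every valid statement of this kind follows, with the same multiplicity, from a statement about a single $p$-quotient.

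The results and some consequences are stated in Section 2. The theorem on $p$-groups is proved in Section 3. Section 4 constructs the Boolean functions needed for general groups, and Section 5 turns them into covers.

\section{Zero-sum Theorems for Covers and Finite Groups}

Let $p$ be a prime. For a system \eqref{A}, write $n_s=p^{e_s}n_s'$ with $p\nmid n_s'$, and define the \emph{$p$-averaged multiplicity}
\begin{equation}\label{mu}
\mu_p(A)=\min_{x\in\Z}\ \sum_{\substack{1\le s\le k\\ n_s'\mid x-a_s}}\frac1{p^{e_s}}.
\end{equation}
The sum in \eqref{mu} is the mean value of $w_A$ on the class of $x$ modulo $\operatorname{lcm}(n_1',\ldots,n_k')$. Hence $\mu_p(A)\ge m(A)$.

For a subgroup $H$ of a finite $p$-group $G$, let $\F_p[G/H]$ be the permutation module on the left cosets of $H$, and put
\[
\lambda(G,H)=\max\{j\in\N:\ J^j\,\F_p[G/H]\ne0\}.
\]
Thus $\lambda(G,\{1\})=L(G)-1$, which is $d^*(G)$ for abelian $G$.

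\begin{theorem}[Main Theorem]\label{main}
Let $H$ be a subgroup of a finite $p$-group $G$, let $h,\Delta\in\N$, and set
\[
m=\lambda(G,H)+p^h-1+\Delta.
\]

{\rm(i)} Suppose that the system \eqref{A} satisfies $\mu_p(A)\ge m$. Then, for any $c,c_1,\ldots,c_k\in G$, $m_1,\ldots,m_k\in\Z$ and $\alpha\in\Q$, the family
\begin{equation}\label{fam}
\I=\{I\se[1,k]:\ c_I\in cH\ \text{and}\ \sigma(I)\in\alpha+p^h\Z\}
\end{equation}
is empty or has at least $2^\Delta$ members.

{\rm(ii)} There are an exact $m$-cover \eqref{A}, elements $c_s\in G$ and integers $m_s$ for which the family \eqref{fam} with $c=1$ and $\alpha=0$ has exactly $2^\Delta$ members. If $\Delta=0$, all the $m_s$ may be taken to be $1$.
\end{theorem}

\begin{remark}
(a) Theorem \ref{sun} follows from part (i) with $G$ abelian, $H=\{1\}$ and $\Delta=1$. Theorem \ref{pansun} follows on taking $G$ trivial and $h=0$, and Theorem 1.1 on taking all $n_s=1$.

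(b) Dimitrov \cite{D} conjectured that Theorem 1.1 is sharp for every $G$. Part (ii) proves the analogous statement for covers. It does not imply that conjecture, since our covers have moduli greater than $1$.
\end{remark}

The conclusion of part (i) does not involve the residues $a_s$. The following example shows that the averaged hypothesis cannot be reduced to a covering hypothesis by changing them.

\begin{example}
The system
\[
A_0=\{1,2\,(3);\ 1,2,3,4\,(5);\ 1,\ldots,6\,(7);\ 0(15);\ 0(21);\ 0(35)\}
\]
is a $2$-cover. Doubling all its moduli gives a system $A$ with $\mu_2(A)=1$. We claim that no $1$-cover has the same moduli as $A$. Otherwise, by separating the even and the odd integers, we could divide the moduli of $A_0$ between two $1$-covers. Each of these needs a composite modulus, so one of them has exactly one, say $qr$, where $\{q,r,t\}=\{3,5,7\}$. That cover must use all $q-1$ copies of $q$ and all $r-1$ copies of $r$. The reciprocal sum of the moduli of the other cover is then at most $(t-1)/t+1/(qt)+1/(rt)<1$, which is impossible.
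\end{example}

Sun's version of the Erd\H os--Ginzburg--Ziv theorem \cite[Theorem 2.2(i)]{S} extends as follows.

\begin{corollary}
Let $G$ be a finite $p$-group and let $q\ge L(G)$ be a power of $p$, for instance $q=|G|$. Suppose that $\mu_p(A)\ge L(G)+q-1$ and $\sum_{s=1}^k1/n_s<2q$. Then, for any $c_1,\ldots,c_k\in G$, there is an $I\se[1,k]$ with $c_I=1$ and $\sum_{s\in I}1/n_s=q$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main}(i) with $H=\{1\}$, $p^h=q$, $\Delta=1$, $c=1$, $\alpha=0$ and all $m_s=1$. As $\emptyset\in\I$, there is a nonempty $I\in\I$, and $0<\sigma(I)<2q$.
\end{proof}

Now let $G$ be an arbitrary finite group and let $B\se G$. A \emph{labelled system} is a system \eqref{A} in which the $s$th class carries a \emph{fraction} $m_s/n_s$ with $m_s\in\Z$ and a \emph{label} $c_s\in G$. It \emph{avoids} $B$ if $c_I\notin B$ for every nonempty $I$ with $\sigma(I)\in\Z$. Define
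\[
\tau(G,B)=\min\{m\in\Z^+:\ \text{no labelled $m$-cover avoids }B\},
\]
where $\min\emptyset=\infty$.

For a prime $p$, let $O^p(G)$ be the smallest normal subgroup of $G$ whose index is a power of $p$. Put
\[
G_p=G/O^p(G)\quad\text{and}\quad B_p=\{gO^p(G)\in G_p:\ gO^p(G)\se B\}.
\]
One way to force a product into $B$ is to force its image in $G_p$ into $B_p$. Our second theorem says that nothing better is ever possible.

\begin{theorem}\label{lg}
For every finite group $G$ and every $B\se G$ we have
\begin{equation}\label{formula}
\tau(G,B)=\min_{p\ \mathrm{prime}}\tau(G_p,B_p).
\end{equation}
\end{theorem}

\begin{corollary}\label{fin}
Let $G$ be a finite group and let $B\se G$.

{\rm(i)} $\tau(G,B)$ is finite if and only if $O^p(G)\se B$ for some prime $p$.

{\rm(ii)} If $B$ is a subgroup containing $O^p(G)$, then $\tau(G,B)=\lambda(G_p,B_p)+1$.
\end{corollary}

\begin{proof}
If $O^p(G)\not\se B$, then $1\notin B_p$, and taking all labels equal to $1$ shows that $\tau(G_p,B_p)=\infty$. If $O^p(G)\se B$, then $\tau(G_p,B_p)\le L(G_p)$ by Theorem \ref{main}(i). So (i) follows from \eqref{formula}.

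In case (ii), the two parts of Theorem \ref{main} give $\tau(G_p,B_p)=\lambda(G_p,B_p)+1$. This is $1$ if $B=G$. If $B\ne G$, then $B$ contains $O^q(G)$ for no prime $q\ne p$, so all other terms in \eqref{formula} are infinite.
\end{proof}

\begin{corollary}\label{modn}
Let $G$ be a finite group and let $m,n\in\Z^+$. Consider the assertion that every labelled $m$-cover has a nonempty $I$ with $c_I=1$ and $\sigma(I)\in n\Z$. If $n|G|$ is a power of a prime, the assertion holds if and only if $m\ge L(G)+n-1$. Otherwise it fails for every $m$.
\end{corollary}

This corollary is proved in Section 5.

\begin{remark}
(a) In particular, the extensions of Theorem \ref{sun} conjectured in \cite[Remarks 2.1(a) and 2.2]{S} do not hold. Corollary \ref{fin} rules out much weaker statements as well. For example, in the additive group $\Z_6$ the set $\{0,1,2,5\}$ contains neither $\{0,3\}$ nor $\{0,2,4\}$. So there are labelled covers of arbitrarily large multiplicity in which $\sum_{s\in I}c_s\in\{3,4\}$ for \emph{all} nonempty $I$ with $\sigma(I)\in\Z$.

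(b) The value of $\tau(G,B)$ is unchanged if we require all $m_s$ to be $1$; see Remark \ref{unit}.

(c) For a $p$-group $G$ and a set $B\ni1$ which is not a subgroup, we do not determine $\tau(G,B)$. By Theorem \ref{lg} and Corollary \ref{fin}, this is the only case that remains.
\end{remark}

\section{Proof of Theorem \ref{main}}

We write $\iv P$ for the truth value ($1$ or $0$) of a statement $P$. For a polynomial $f$ in $x_1,\ldots,x_k$, we abbreviate $f(\iv{1\in I},\ldots,\iv{k\in I})$ to $f(I)$. The ring of rationals with denominators prime to $p$ is denoted by $\Z_{(p)}$.

Our first lemma is a special case of \cite[Lemma 4.1]{S}.

\begin{lemma}\label{van}
Let \eqref{A} be an $m$-cover, and let $m_1,\ldots,m_k\in\Z$ and $\theta\in\Q$. If $f\in\Q[x_1,\ldots,x_k]$ has degree less than $m$, then
\[
\sum_{\sigma(I)\in\theta+\Z}(-1)^{|I|}f(I)\,e^{2\pi i\sum_{s\in I}a_sm_s/n_s}=0.
\]
\end{lemma}

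\begin{proof}
We may assume that $f=\prod_{s\in T}x_s$ with $|T|<m$. For $x\in\Z$, put $\zeta_s=e^{2\pi i(a_s-x)m_s/n_s}$. Then $\zeta_s=1$ for some $s\notin T$, and so
\[
\sum_{I\se[1,k]}(-1)^{|I|}f(I)\prod_{s\in I}\zeta_s=\prod_{s\in T}(-\zeta_s)\prod_{s\notin T}(1-\zeta_s)=0.
\]
Multiply by $e^{2\pi ix\theta}$ and average over a common period in $x$.
\end{proof}

\begin{lemma}\label{avg}
Let $m\in\Z^+$, $\mu_p(A)\ge m$, $m_1,\ldots,m_k\in\Z$ and $\alpha\in\Q$. Suppose that $f\in\Q[x_1,\ldots,x_k]$ has degree less than $m$, and that $f(I)\in\Z_{(p)}$ for all $I$ in
\[
\mathcal J=\{I\se[1,k]:\ \sigma(I)-\alpha\in\Z_{(p)}\}.
\]
Then the number of $I$ with $\sigma(I)-\alpha\in\Z$ and $f(I)\notin p\Z_{(p)}$ is not $1$.
\end{lemma}

\begin{proof}
Let $\varphi$ be reduction modulo a maximal ideal of the ring generated by $\Z_{(p)}$ and all roots of unity. Its image is a field of characteristic $p$. The character $\chi(t)=\varphi(e^{2\pi it})$ of $\Q$ has kernel $\Z[1/p]$. We claim that
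\begin{equation}\label{claim}
\sum_{I\in\mathcal J}(-1)^{|I|}\varphi(f(I))\,\chi\Big(\sum_{s\in I}\frac{(a_s-x)m_s}{n_s}\Big)=0
\qquad\text{for all }x\in\Z.
\end{equation}

Fix $x$ and let $K=\{s:\ n_s'\mid x-a_s\}$, so that $\sum_{s\in K}p^{-e_s}\ge m$. Choose classes $b_s(p^{e_s})$ for $s\in K$ in order of nondecreasing $e_s$, placing each one where the covering function of the earlier ones is least. The maximum and minimum of the covering function then always differ by at most $1$. Its final mean value is at least $m$, so $\{b_s(p^{e_s})\}_{s\in K}$ is an $m$-cover. Also choose $u_s\in\Z$ with $m_s/n_s-u_s/p^{e_s}\in\Z_{(p)}$.

Fix $I_0\se[1,k]\sm K$, and take $\theta\in\Z[1/p]$ congruent to $\alpha-\sigma(I_0)$ modulo $\Z_{(p)}$. For $I_1\se K$, we have $I_0\cup I_1\in\mathcal J$ if and only if $\sum_{s\in I_1}u_s/p^{e_s}\in\theta+\Z$. Apply Lemma \ref{van} to the new cover with numerators $u_s$, and then apply $\varphi$. All the roots of unity that occur have $p$-power order, and hence
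\[
\sum_{\substack{I_1\se K\\ I_0\cup I_1\in\mathcal J}}(-1)^{|I_1|}\varphi(f(I_0\cup I_1))=0.
\]
Since $\chi((a_s-x)m_s/n_s)=1$ for $s\in K$, the terms of \eqref{claim} with $I\sm K=I_0$ add up to zero. This proves \eqref{claim}.

Take $N\in\Z^+$ prime to $p$ with $N(\sigma(I)-\alpha)\in\Z$ for all $I\in\mathcal J$. For such $I$ we have $\sum_{x=0}^{N-1}\chi(x(\alpha-\sigma(I)))=N\iv{\sigma(I)-\alpha\in\Z}$. Multiplying \eqref{claim} by $\chi(x\alpha)$ and summing over $x$, we get
\[
\sum_{\sigma(I)-\alpha\in\Z}(-1)^{|I|}\varphi(f(I))\,\chi\Big(\sum_{s\in I}\frac{a_sm_s}{n_s}\Big)=0.
\]
This sum cannot have exactly one nonzero term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Put $\lambda=\lambda(G,H)$. There is nothing to prove for $\Delta=0$. Let $\Delta=1$. In the expansion of
\[
(1+x_1(c_1-1))\cdots(1+x_k(c_k-1))H
\]
as a polynomial with coefficients in $\F_p[G/H]$, all terms of degree greater than $\lambda$ vanish. Its value at $I$ is the coset $c_IH$. Taking the coefficient of $cH$, we obtain $P\in\Z[x_1,\ldots,x_k]$ with $\deg P\le\lambda$ and $P(I)\equiv\iv{c_I\in cH}\pmod p$. Following \cite{S}, set
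\[
f=P\cdot\binom{\sum_{s=1}^km_sx_s/n_s-\alpha-1}{p^h-1}.
\]
Then $\deg f<m$. Binomial polynomials map $\Z_{(p)}$ into itself, and
\[
\binom{a-1}{p^h-1}\equiv\iv{p^h\mid a}\pmod p\qquad(a\in\Z)
\]
by \cite[Lemma 4.2]{S}. So Lemma \ref{avg} applies and gives $|\I|\ne1$.

For $\Delta>1$ we use the induction of Pan and Sun \cite{PS}. If $\I\ne\emptyset$, then $|\I|\ge2$ by the above, so some index $t$ lies in one member of $\I$ but not in another. Deleting the $t$th class gives a system $A'$ with $\mu_p(A')\ge m-1$. By induction, at least $2^{\Delta-1}$ members of $\I$ omit $t$.

Put $c_s'=c_t^{-1}c_sc_t$ for $s<t$ and $c_s'=c_s$ for $s>t$. For $t\notin I$ we have $c_{I\cup\{t\}}=c_tc_I'$. Thus $I\cup\{t\}\in\I$ if and only if $c_I'\in c_t^{-1}cH$ and $\sigma(I)\in\alpha-m_t/n_t+p^h\Z$. By induction again, at least $2^{\Delta-1}$ members of $\I$ contain $t$.
\end{proof}

Write $[a,b]=a^{-1}b^{-1}ab$ for group elements. A \emph{commutator of length $w$} is an element $[g_1,\ldots,g_w]=[[g_1,\ldots,g_{w-1}],g_w]$, where $[g_1]=g_1$. The next lemma is a variant of the basis theorems of Jennings \cite{J} and Alperin \cite{A}. We prove it directly.

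\begin{lemma}\label{basis}
Let $H$ be a subgroup of a finite $p$-group $G$. There are commutators $y_1,\ldots,y_t$ of lengths $w_1,\ldots,w_t$, and $e_1,\ldots,e_t\in\N$ with $\sum_ie_iw_i=\lambda(G,H)$, such that the cosets
\begin{equation}\label{cosets}
y_1^{d_1}\cdots y_t^{d_t}H\qquad(0\le d_i\le e_i)
\end{equation}
are distinct.
\end{lemma}

\begin{proof}
Let $M=\F_p[G/H]$, and form the graded algebra and module
\[
R=\bigoplus_{j\ge0}J^j/J^{j+1},\qquad \overline M=\bigoplus_{j\ge0}J^jM/J^{j+1}M=R\xi,
\]
where $\xi\in M/JM$ is the class of $H$. List all tuples of elements of $G$ with lengths between $1$ and $L(G)$. Let $y_i$ be the commutator of the $i$th tuple and $w_i$ its length. The identity
\[
[a,b]-1=a^{-1}b^{-1}\big((a-1)(b-1)-(b-1)(a-1)\big)
\]
shows that $y_i-1\in J^{w_i}$, and that its class $\eta_i\in J^{w_i}/J^{w_i+1}$ is the corresponding left-normed Lie bracket of elements $g-1$ of $J/J^2$. So the $\eta_i$ span the Lie algebra generated by $J/J^2$, and they generate the algebra $R$.

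For $d\in\N^t$, put $\eta^d=\eta_1^{d_1}\cdots\eta_t^{d_t}$ and $|d|=\sum_id_i$. Interchanging two adjacent factors in a product of $j$ of the $\eta_i$ changes it by a linear combination of products of $j-1$ factors. By induction on $j$, the $\eta^d$ span $R$, and
\begin{equation}\label{straight}
\eta_i\eta^d-\eta^{d+\delta_i}\in\operatorname{span}\{\eta^b:\ |b|\le|d|\},
\end{equation}
where $\delta_i$ is the $i$th unit vector.

Order $\N^t$ first by $|d|$ and then lexicographically. This gives a well-ordering $\prec$ compatible with addition. Call $d$ \emph{standard} if $\eta^d\xi$ is not a linear combination of the $\eta^b\xi$ with $b\prec d$. The $\eta^d\xi$ with $d$ standard form a homogeneous basis of $\overline M$. If $d$ is not standard, then neither is $d+\delta_i$: multiply the relation for $\eta^d\xi$ by $\eta_i$ on the left and use \eqref{straight}.

Since $\overline M$ is nonzero in degree $\lambda(G,H)$, there is a standard $e$ with $\sum_ie_iw_i=\lambda(G,H)$. Every $d$ with $0\le d_i\le e_i$ for all $i$ is standard. For these $d$, the elements
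\[
(y_1-1)^{d_1}\cdots(y_t-1)^{d_t}H\in M
\]
have linearly independent leading forms $\eta^d\xi$, so they are linearly independent. There are $\prod_i(e_i+1)$ of them, and they lie in the span of the cosets \eqref{cosets}. Hence those cosets are distinct.
\end{proof}

Commutators can multiply bits: for $z_1,\ldots,z_w\in\{0,1\}$ we have
\begin{equation}\label{and}
[g_1^{z_1},\ldots,g_w^{z_w}]=[g_1,\ldots,g_w]^{z_1\cdots z_w}.
\end{equation}
This device is familiar from computation over groups; see Barrington, Straubing and Th\'erien \cite{BST}.

\begin{lemma}\label{word}
Let $G$ be a group and $V$ a finite set. Suppose that $W:\{0,1\}^V\to G$ is a product of constants and of factors $g^{z_\nu}$ and $g^{1-z_\nu}$ with $g\in G$ and $\nu\in V$. If $W(0)=1$, then $W$ can be written in the form $W(z)=g_1^{z_{\nu_1}}\cdots g_r^{z_{\nu_r}}$.
\end{lemma}

\begin{proof}
Use $g^{1-z_\nu}=g(g^{-1})^{z_\nu}$ and $cg^{z_\nu}=(cgc^{-1})^{z_\nu}c$ to move all constants to the right. Their product is $W(0)=1$.
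\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Take $y_i,w_i,e_i$ from Lemma \ref{basis}. Partition a set $V$ of size $\lambda(G,H)$ into sets $V_{ij}$ ($1\le i\le t$, $1\le j\le e_i$) with $|V_{ij}|=w_i$. For $z\in\{0,1\}^V$, let
\[
d_i(z)=\sum_{j=1}^{e_i}\Big(1-\prod_{\nu\in V_{ij}}(1-z_\nu)\Big),\qquad
W(z)=y_1^{d_1(z)}\cdots y_t^{d_t(z)}.
\]
By Lemma \ref{basis}, $W(z)\in H$ if and only if $z=0$. By \eqref{and} and Lemma \ref{word}, we can write $W(z)=g_1^{z_{\nu_1}}\cdots g_r^{z_{\nu_r}}$.

Choose distinct primes $\ell_\nu>r$ for $\nu\in V$. For each $\nu$, take all $\ell_\nu$ residue classes modulo $\ell_\nu$, each with numerator $1$. Order all these classes so that the $j$th has modulus $\ell_{\nu_j}$ for $j\le r$. Append $p^h-1$ copies of $0(1)$ with numerator $1$, and $\Delta$ copies with numerator $0$. The result is an exact $m$-cover. Set $c_j=g_j$ for $j\le r$ and $c_j=1$ for $j>r$.

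If $\sigma(I)\in\Z$, then for each $\nu$ the set $I$ takes all or none of the classes modulo $\ell_\nu$. Let $z_\nu$ be $1$ or $0$ accordingly, so that $c_I=W(z)$. For $I\in\I$ we must have $z=0$, and then $\sigma(I)\in p^h\Z$ excludes the $p^h-1$ copies of $0(1)$ with numerator $1$. So $\I$ consists precisely of the subsets of the last $\Delta$ indices.
\end{proof}

\section{Boolean Functions of Small Degree Modulo Several Primes}

Every function $f:\{0,1\}^n\to\Z$ is given by a unique multilinear polynomial over $\Z$. Let $\deg_pf$ be the degree of this polynomial reduced modulo $p$. We call $f$ \emph{Boolean} if its values lie in $\{0,1\}$. We write $\vee$ for the maximum of bits, and $\OR(z)=\iv{z\ne0}$.

By \emph{padding} we mean replacing each variable by the $\OR$ of $d$ new variables. This multiplies $n$ by $d$ and each $\deg_p$ by at most $d$. In particular, $n$ may be replaced by any multiple of itself in Lemmas \ref{pair} and \ref{sel} below.

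The first lemma starts from the representation of $\OR$ due to Barrington, Beigel and Rudich \cite{BBR}. We combine it with composition, a known way to make the degree small modulo two primes at once (cf.\ \cite{LS}).

\begin{lemma}\label{pair}
Let $\Pi,\Pi'$ be disjoint nonempty finite sets of primes, and let $\ve>0$. For some $n\in\Z^+$ there are Boolean functions $F,F'$ on $\{0,1\}^n$ such that $F\vee F'=\OR$, $\deg_pF\le\ve n$ for $p\in\Pi$, and $\deg_qF'\le\ve n$ for $q\in\Pi'$.
\end{lemma}

\begin{proof}
We use induction on $|\Pi|+|\Pi'|$. If $\Pi=\{p\}$ and $\Pi'=\{q\}$, take powers $P$ of $p$ and $Q$ of $q$, both greater than $\max\{1,1/\ve\}$. Put $n=PQ-1$, $F(z)=\iv{P\nmid\sum_iz_i}$ and $F'(z)=\iv{Q\nmid\sum_iz_i}$. Then $F\vee F'=\OR$. Also
\[
F(z)\equiv1-\binom{\sum_iz_i-1}{P-1}\pmod p,
\]
so $\deg_pF\le P-1\le n/Q\le\ve n$. The bound for $F'$ is similar.

Otherwise we may assume, by symmetry, that $\Pi'$ is the disjoint union of nonempty sets $\Pi_1$ and $\Pi_2$. Apply the induction hypothesis with $\ve/2$ to get pairs $(F_1,F_1')$ for $(\Pi,\Pi_1)$, $(F_2,F_2')$ for $(\Pi,\Pi_2)$, and $(U_1,U_2)$ for $(\Pi_1,\Pi_2)$. After padding, all of these have the same number $n$ of variables. On $n$ blocks $z^1,\ldots,z^n\in\{0,1\}^n$, define
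\begin{align*}
F&=\bigvee_{i=1}^n\big(F_1(z^i)\vee F_2(z^i)\big),\\
F'&=U_2\big(F_1'(z^1),\ldots,F_1'(z^n)\big)\vee U_1\big(F_2'(z^1),\ldots,F_2'(z^n)\big).
\end{align*}
Clearly $\deg_pF\le\ve n^2$ for $p\in\Pi$. Let $q\in\Pi'$. In each of the two compositions in $F'$, either the outer function or the inner function has degree at most $\ve n/2$ modulo $q$. So $\deg_qF'\le\ve n^2$.

Both $F$ and $F'$ vanish at $0$. If $F(z)=0$, then $F_1'(z^i)=F_2'(z^i)=\OR(z^i)$ for all $i$, and therefore $F'(z)=\OR(z)$.
\end{proof}

\begin{lemma}\label{span}
Let $\Pi'$ be a nonempty finite set of primes, let $p\notin\Pi'$ be a prime, and let $\ve>0$. For some $n\in\Z^+$, the Boolean functions $f$ with $\deg_qf\le\ve n$ for all $q\in\Pi'$ span the space of all functions $\{0,1\}^n\to\F_p$.
\end{lemma}

\begin{proof}
Suppose first that $\Pi'=\{q\}$, and take $n\ge(q-1)/\ve$. The functions $\iv{\sum_iu_iz_i\equiv b\ (\mathrm{mod}\ q)}$ with $u_i,b\in\Z$ have degree at most $q-1$ modulo $q$. Their span over $\overline\F_p$ contains the restrictions to $\{0,1\}^n$ of all characters $\Z_q^n\to\overline\F_p^{\,\times}$. As $p\ne q$, it therefore contains all functions. Since rank is unchanged by field extension, the same is true over $\F_p$.

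For the induction step, split $\Pi'$ into nonempty sets $\Pi_1$ and $\Pi_2$, with spanning families $\mathcal F_1$ and $\mathcal F_2$ in $n_1$ and $n_2$ variables. The Boolean functions
\[
f\big(f_1(z^1),\ldots,f_{n_1}(z^{n_1})\big)\qquad(f\in\mathcal F_1,\ f_i\in\mathcal F_2)
\]
of $n_1n_2$ variables have degree at most $\ve n_1n_2$ modulo every $q\in\Pi'$. Since $\mathcal F_1$ is a spanning family, their span contains every product $\prod_if_i(z^i)$. These products span all functions.
\end{proof}

The following lemma is the key step. It will give a Boolean function which has small degree modulo $p$, and which acquires small degree modulo the other primes when a single value is changed.

\begin{lemma}\label{sel}
Let $\Pi'$, $p$ and $\ve$ be as in Lemma \ref{span}. For some $n\in\Z^+$ there is a Boolean function $E(u,v)$ of $u,v\in\{0,1\}^n$ such that:

{\rm(a)} $E(u,0)=\iv{u=0}$;

{\rm(b)} $\deg_pE(u,\cdot)\le\ve n$ for each fixed $u$;

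{\rm(c)} $\deg_qE(\cdot,v)\le\ve n$ for each fixed $v\ne0$ and each $q\in\Pi'$.
\end{lemma}

\begin{proof}
Fix an integer $w\ge(p-1)^2/\ve$. By Lemma \ref{span}, there are Boolean functions $f_1,\ldots,f_K$ (repetitions allowed) of some number $n$ of variables such that
\[
\sum_{j=1}^Kf_j(u)\equiv\iv{u=0}\pmod p,\qquad \deg_qf_j\le\frac{\ve n}w\quad(q\in\Pi').
\]
Padding preserves these properties and does not change $K$. So we may assume that $n=wd$ with $p^d\ge K$.

Identify $\F_p^n$, as a vector space over $\F_p$, with the space of polynomials over $\F_{p^d}$ of degree less than $w$. Let $P_v$ be the polynomial corresponding to $v\in\{0,1\}^n$. Choose distinct $\omega_1,\ldots,\omega_K\in\F_{p^d}$, and define $E(u,v)\in\{0,1\}$ by
\[
E(u,v)\equiv\Big(\sum_{j=1}^Kf_j(u)\iv{P_v(\omega_j)=0}\Big)^{p-1}\pmod p.
\]
Property (a) is immediate. The condition $P_v(\omega_j)=0$ consists of $d$ linear equations over $\F_p$, so its indicator has degree at most $d(p-1)$ modulo $p$. Hence $\deg_pE(u,\cdot)\le d(p-1)^2\le\ve n$. Finally, if $v\ne0$ then $P_v$ has fewer than $w$ zeros. So $E(\cdot,v)$ is a function of fewer than $w$ of the bits $f_j(u)$, and (c) follows.
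\end{proof}

\section{Construction of Covers and Proof of Theorem \ref{lg}}

Let $V$ be a finite set. For $z\in\{0,1\}^V$ and $T\se V$, put $z^T=\prod_{\nu\in T}z_\nu$ and $\OR_T(z)=\bigvee_{\nu\in T}z_\nu$. By inclusion-exclusion,
\begin{equation}\label{ie}
z^T=\sum_{\emptyset\ne U\se T}(-1)^{|U|-1}\OR_U(z)\qquad(T\ne\emptyset).
\end{equation}

The next lemma builds a cover from a product of factors $g^{\OR_T}$. Its multiplicity is governed by the number of sets $T$ needed to cover $V$. A covering number of this kind was used by Brakensiek, Gopi and Guruswami \cite{BGG} to pass from the polynomials of \cite{BBR} to the set systems of N\"agele, Sudakov and Zenklusen \cite{NSZ}.

\begin{lemma}\label{real}
Let $G$ be a finite group. For $j\in[1,t]$, let $T_j\se V$ and $g_j\in G$, let $b_j(d_j)$ be a residue class, and let $\theta_j\in d_j^{-1}\Z$. Suppose that
\begin{equation}\label{cond}
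|\{j\in K:\ x\in b_j(d_j)\}|+\Big|V\sm\bigcup_{j\in K}T_j\Big|\ge m
\quad\text{for all $x\in\Z$ and $K\se[1,t]$.}
\end{equation}
Then there is a labelled $m$-cover with the following property. For each nonempty $I$ with $\sigma(I)\in\Z$, there is a nonzero $z\in\{0,1\}^V$ such that
\[
\sum_{j=1}^t\theta_j\OR_{T_j}(z)\in\Z\qquad\text{and}\qquad c_I=\prod_{j=1}^tg_j^{\OR_{T_j}(z)}.
\]
If all $d_j$ are $1$, then all moduli of this cover are congruent to $1$ modulo $|G|$.
\end{lemma}

\begin{proof}
Choose $2t$ distinct primes $\ell_j,\ell_j'>|V|$, all congruent to $1$ modulo $|G|d_1\cdots d_t$. Take the following classes, where $j\in[1,t]$ and $\nu\in V$, and where the product and the sum in the last row run over the $j$ with $\nu\in T_j$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|c}
\text{class}&\text{fraction}&\text{label}\\ \hline
b_j(d_j)\cap r(\ell_j)\quad(0<r<\ell_j)&\theta_j+1/\ell_j&g_j\\
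b_j(d_j)\cap r(\ell_j')\quad(0<r<\ell_j')&\theta_j-1/\ell_j'&g_j\\
C_\nu=0\big(\prod_j\ell_j\ell_j'\big)&\sum_j(1/\ell_j+1/\ell_j')&1
\end{array}
\]
List the classes of the first two rows together in order of increasing $j$, followed by the $C_\nu$.

Given $x\in\Z$, let $K=\{j:\ \ell_j\ell_j'\nmid x\}$. Each $j\in K$ with $x\in b_j(d_j)$ supplies at least one class of the first two rows containing $x$. Moreover, $x\in C_\nu$ whenever $\nu\notin\bigcup_{j\in K}T_j$. By \eqref{cond}, the system is an $m$-cover.

Suppose that $\sigma(I)\in\Z$. Let $z_\nu$ be $1$ if $I$ takes $C_\nu$ and $0$ otherwise, and put $\rho_j=\sum_{\nu\in T_j}z_\nu$. Let $\beta_j$ and $\beta_j'$ be the numbers of classes with index $j$ that $I$ takes from the first and second rows. Then
\[
\sigma(I)=\sum_{j=1}^t\Big((\beta_j+\beta_j')\theta_j+\frac{\rho_j+\beta_j}{\ell_j}+\frac{\rho_j-\beta_j'}{\ell_j'}\Big),
\]
so $\ell_j\mid\rho_j+\beta_j$ and $\ell_j'\mid\rho_j-\beta_j'$. As $0\le\rho_j,\beta_j<\ell_j$ and $0\le\rho_j,\beta_j'<\ell_j'$, it follows that $\beta_j'=\rho_j$ and
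\[
\beta_j+\beta_j'=\ell_j\OR_{T_j}(z)\equiv\OR_{T_j}(z)\pmod{|G|d_j}.
\]
This gives both stated formulas. It also shows that $z=0$ only if $I=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lg}]
Let $\pi_p:G\to G_p$ be the natural map and let $S=G\sm B$, so that $\pi_p(S)=G_p\sm B_p$. Applying $\pi_p$ to the labels of a system avoiding $B$ gives a system avoiding $B_p$. Hence $\tau(G,B)\le\tau(G_p,B_p)$ for every $p$.

Conversely, let $m\in\Z^+$ be less than every $\tau(G_p,B_p)$. We must construct a labelled $m$-cover avoiding $B$. Since $\tau(G_p,G_p)=1$ by Theorem \ref{pansun}, we have $B\ne G$. Fix $g_0\in S$, and fix a set $\Pi$ of $r\ge2$ primes containing all prime divisors of $|G|$.

For each $p\in\Pi$, take an $m$-cover $A_p=\{a_{p,s}(n_{p,s})\}_{s=1}^{k_p}$, with fractions $\theta_{p,s}$ and labels $c_{p,s}\in G_p$, which avoids $B_p$. There is then a map $\psi_p:\{0,1\}^{k_p}\to S$ such that
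\begin{equation}\label{psi}
\pi_p(\psi_p(y))=\prod_{s=1}^{k_p}c_{p,s}^{\,y_s}\qquad\text{whenever }y\ne0\text{ and }\sum_sy_s\theta_{p,s}\in\Z.
\end{equation}
We shall glue the maps $\psi_p$ into one $S$-valued map to which Lemma \ref{real} applies.

\medskip
\emph{Step 1: The variables.}
Put $\ve=1/(3rm|G|)$. For $p\in\Pi$, let $F_p,F_p'$ be given by Lemma \ref{pair} for the sets $\{p\}$ and $\Pi\sm\{p\}$, and let $E_p$ be given by Lemma \ref{sel} for $\Pi'=\Pi\sm\{p\}$. By padding, we may use the same $n$ for all of them. Let
\[
\Sigma=\prod_{p\in\Pi}[1,k_p],\qquad V=\Sigma\times[1,n]\times[1,n].
\]
For $\mathbf s=(s_p)_{p\in\Pi}\in\Sigma$ and $i\in[1,n]$, call $\{\mathbf s\}\times\{i\}\times[1,n]$ the \emph{block} $(\mathbf s,i)$. Let $z_{\mathbf s,i}\in\{0,1\}^n$ be the restriction of $z\in\{0,1\}^V$ to it. The \emph{slab} $V_{p,s}$ is the union of the blocks $(\mathbf s,i)$ with $s_p=s$.

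Define vectors $u^p,v^p\in\{0,1\}^n$ and $y^p\in\{0,1\}^{k_p}$, depending on $z$, by
\[
u^p_i=\bigvee_{\mathbf s\in\Sigma}F_p(z_{\mathbf s,i}),\qquad
v^p_i=\bigvee_{\mathbf s\in\Sigma}F_p'(z_{\mathbf s,i}),\qquad
y^p_s=\bigvee_{\substack{\mathbf s\in\Sigma\\ s_p=s}}\ \bigvee_{i=1}^nF_p'(z_{\mathbf s,i}).
\]
(Here the superscript $p$ is an index.) The bit $y^p_s$ depends only on the variables in $V_{p,s}$. We have $y^p=0$ if and only if $v^p=0$, and $u^p=v^p=0$ if and only if $z=0$. Set
\[
e_p(z)=E_p(u^p,v^p),\qquad \sigma_p(z)=\sum_sy^p_s\theta_{p,s}.
\]
By Lemma \ref{sel}(a),
\begin{equation}\label{zero}
e_p(z)=\iv{z=0}\qquad\text{whenever }y^p=0.
\end{equation}

\medskip
\emph{Step 2: The map $\Phi$.}
Let
\[
Y=\Big\{z\in\{0,1\}^V:\ z\ne0\ \text{and}\ \sum_{p\in\Pi}\sigma_p(z)\in\Z\Big\}.
\]
Say that $z\in Y$ has \emph{type $p$} if $\sigma_{p'}(z)\in\Z$ for all $p'\in\Pi$, and $p$ is the unique prime in $\Pi$ with $e_p(z)=1$. Define $\Phi:Y\to S$ by $\Phi(z)=\psi_p(y^p)$ if $z$ has type $p$, and $\Phi(z)=g_0$ if $z$ has no type. If $z$ has type $p$, then $y^p\ne0$ by \eqref{zero}, so \eqref{psi} applies to $y^p$.

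\medskip
\emph{Step 3: Thin sets and functions.}
Call $T\se V$ \emph{$\delta$-thin} if there is an $X\se[1,n]$ with $|X|\le\delta n$ such that $T$ has at most $\delta n$ points in each block $(\mathbf s,i)$ with $i\notin X$. The union of a $\delta$-thin set and a $\delta'$-thin set is $(\delta+\delta')$-thin. If $\delta<1$, a $\delta$-thin set contains no set $\{\mathbf s\}\times[1,n]^2$.

Call a function $\{0,1\}^V\to\Z$ \emph{$\delta$-thin modulo $Q$} if it is congruent modulo $Q$ to an integral linear combination of monomials $z^T$ with $T$ $\delta$-thin. When such functions are multiplied, the parameters $\delta$ add.

Let $p,q\in\Pi$ be distinct. An integer-valued function of $u^p$ is a multilinear polynomial over $\Z$ in the bits $F_p(z_{\mathbf s,i})$, one for each block. It is therefore $\ve$-thin modulo $p$. Likewise, every integer-valued function of $v^p$ or of $y^p$ is $\ve$-thin modulo $q$. Also, an integral polynomial of degree at most $\ve n$ in $u^p$, or in $v^p$, is $\ve$-thin modulo anything, because each of its monomials involves blocks $(\mathbf s,i)$ with at most $\ve n$ values of $i$. Now, in view of \eqref{zero},
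\[
e_p=\sum_u\iv{u^p=u}\,E_p(u,v^p)\qquad\text{and}\qquad
e_p-\iv{z=0}=\sum_{v\ne0}\iv{v^p=v}\,E_p(u^p,v).
\]
By Lemma \ref{sel}(b) and (c), $e_p$ is $2\ve$-thin modulo $p$, and $e_p-\iv{z=0}$ is $2\ve$-thin modulo $q$.

Call a nonempty $T\se V$ \emph{admissible} if it lies in the union of one slab and one $(1/m)$-thin set. An \emph{admissible product} is a product of factors $g^{\OR_T(z)}$ with $T$ admissible.

\medskip
\emph{Step 4: For each $q\in\Pi$, the map $\pi_q\circ\Phi$ agrees on $Y$ with an admissible product in $G_q$.}
Fix $q$. Put $\tilde e_q=e_q$, and $\tilde e_p=e_p-\iv{z=0}$ for $p\ne q$. These functions are Boolean, since $e_p(0)=1$. For $p\in\Pi$ and $g\in G_q$, define on all of $\{0,1\}^V$
\begin{align*}
\kappa_p&=\tilde e_p\prod_{p'\in\Pi\sm\{p\}}(1-\tilde e_{p'})\prod_{p'\in\Pi\sm\{q\}}\iv{\sigma_{p'}(z)\in\Z},\\
\phi_g&=\sum_{p\in\Pi\sm\{q\}}\kappa_p\iv{\pi_q(\psi_p(y^p))=g}+\Big(1-\sum_{p\in\Pi}\kappa_p\Big)\iv{\pi_q(g_0)=g}.
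\end{align*}
At each point at most one $\kappa_p$ is nonzero, so all these functions are Boolean. We have $\kappa_q(0)=1$, and hence $\phi_g(0)=0$. On $Y$, the integrality of all $\sigma_{p'}$ with $p'\ne q$ implies that of $\sigma_q$. Thus $\kappa_p$ is the indicator of type $p$ on $Y$. By Step 2,
\begin{equation}\label{proj}
\pi_q(\Phi(z))=\prod_{s=1}^{k_q}c_{q,s}^{\,y^q_s\kappa_q(z)}\cdot\prod_{g\in G_q}g^{\phi_g(z)}\qquad(z\in Y).
\end{equation}

Let $f$ be $\kappa_q$ or one of the $\phi_g$. Then $f$ is a function of the $r$ bits $\tilde e_p$ and the $r-1$ vectors $y^p$ with $p\ne q$. It is thus a sum of products, each consisting of at most $r$ of the $\tilde e_p$ and one integer-valued function of each of these $y^p$. By Step 3, $f\equiv P\pmod q$, where $P$ is an integral combination of monomials on $3r\ve$-thin sets. Put $Q=|G_q|$. As $Q$ is a power of $q$ and $f$ is Boolean,
\[
f=f^Q\equiv P^Q\pmod Q.
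\]
Since $3r\ve Q\le1/m$, the function $f$ is $(1/m)$-thin modulo $Q$.

Each exponent in \eqref{proj} vanishes at $z=0$, and $y^q_s$ depends only on one slab. So each exponent is congruent modulo $Q$ to an integral combination of monomials $z^T$ with $T$ admissible. By \eqref{ie}, it is also congruent to an integral combination of functions $\OR_T$ with $T$ admissible. Substitution in \eqref{proj} completes this step.

\medskip
\emph{Step 5: $\Phi$ agrees on $Y$ with an admissible product in $G$.}
The map $G\to\prod_{q\in\Pi}G_q$ is onto, because the factors are quotients of $G$ with pairwise coprime orders. Let $N$ be its kernel. In the product found in Step 4, lift each element of $G_q$ to an element of $G$ with trivial image in all the other factors. Multiplying these products over $q\in\Pi$ gives an admissible product $W$ with $W(z)^{-1}\Phi(z)\in N$ for $z\in Y$.

The commutators of length $|V|$ generate the $|V|$th term of the lower central series of $G$. The quotient by this term is nilpotent, hence a direct product of groups of prime power order. So the term contains $N$. For each $z^*\in Y$, we can therefore write $W(z^*)^{-1}\Phi(z^*)$ as a product of commutators of length $|V|$. (Inverses are unnecessary since $G$ is finite.) Index the entries of each commutator by $V$, and raise the entry with index $\nu$ to the power $\iv{z_\nu=z_\nu^*}$, which is $z_\nu$ or $1-z_\nu$. By \eqref{and}, the resulting function of $z$ equals $W(z^*)^{-1}\Phi(z^*)$ at $z^*$ and $1$ elsewhere.

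Let $W'$ be the product of these functions over all $z^*\in Y$. Then $\Phi=WW'$ on $Y$, and $W'(0)=1$. As singletons are admissible, Lemma \ref{word} shows that $W'$ is an admissible product.

\medskip
\emph{Step 6: The cover.}
We apply Lemma \ref{real} to a list of quadruples $(T_j,g_j,b_j(d_j),\theta_j)$ of two kinds. First, for each factor $g^{\OR_T}$ of the product in Step 5, in order, take $(T,g,0(1),0)$. Second, for each $p\in\Pi$ and $s\in[1,k_p]$, use \eqref{ie} to write
\[
y^p_s=\sum_{\emptyset\ne T\se V_{p,s}}\gamma_T\OR_T(z)\qquad(\gamma_T\in\Z),
\]
and take all the quadruples $(T,1,a_{p,s}(n_{p,s}),\gamma_T\theta_{p,s})$. Then $\sum_j\theta_j\OR_{T_j}=\sum_p\sigma_p$ everywhere, and $\prod_jg_j^{\OR_{T_j}}=\Phi$ on $Y$.

To check \eqref{cond}, fix $x$ and $K$, and let $K_0=\{j\in K:\ x\in b_j(d_j)\}$. We may assume that $|K_0|<m$. For each $j\in K_0$, choose a slab and a $(1/m)$-thin set whose union contains $T_j$, and mark the index $(p,s)$ of that slab. Each $j\in K\sm K_0$ is of the second kind, so $T_j$ lies in a slab $V_{p,s}$ with $x\notin a_{p,s}(n_{p,s})$.

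For each $p$, since $A_p$ is an $m$-cover, there are at least $m-|K_0|$ indices $s$ such that $x\in a_{p,s}(n_{p,s})$ and $(p,s)$ is unmarked. Hence at least $m-|K_0|$ tuples $\mathbf s\in\Sigma$ have all their coordinates of this sort. For each such $\mathbf s$, the set $\{\mathbf s\}\times[1,n]^2$ is disjoint from the marked slabs and from every $T_j$ with $j\in K\sm K_0$. Nor is it contained in the union of the chosen thin sets, as this union is $(|K_0|/m)$-thin. So it contains a point outside $\bigcup_{j\in K}T_j$. This proves \eqref{cond}.

Lemma \ref{real} now gives a labelled $m$-cover in which $c_I\in\Phi(Y)\se S$ for every nonempty $I$ with $\sigma(I)\in\Z$. This cover avoids $B$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{modn}]
If $n|G|$ is a power of a prime, apply the two parts of Theorem \ref{main} with $H=\{1\}$ and $p^h=n$.

Otherwise let $\Gamma=G\times\Z_n$ and $B=\{(1,0)\}$. No $O^p(\Gamma)$ is trivial, so every $B_p$ is empty. In the proof of Theorem \ref{lg} for $\Gamma$, we may therefore take each $A_p$ to consist of $m$ copies of $0(1)$. We obtain an $m$-cover avoiding $B$, with labels $(c_s,\gamma_s)$ and with all $n_s\equiv1\pmod n$. Add a multiple of $n_s$ to $m_s$ so that $m_s\equiv\gamma_s\pmod n$. This does not change which sums $\sigma(I)$ are integers, and each integral sum is now congruent to $\sum_{s\in I}\gamma_s$ modulo $n$. So no nonempty $I$ has both $c_I=1$ and $\sigma(I)\in n\Z$.
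\end{proof}

\begin{remark}\label{unit}
A labelled $m$-cover avoiding $B$ can always be replaced by one with all numerators equal to $1$. First reduce each $m_s/n_s$ to lowest terms, enlarging the class accordingly. By Dirichlet's theorem, there are distinct primes $\ell_s\nmid n_1\cdots n_k$ with $\ell_sm_s\equiv1\pmod{n_s}$. Replace $a_s(n_s)$ by the class $a_s(n_s)\cap0(\ell_s)$ with label $c_s$, together with the classes $r(\ell_s)$ ($0<r<\ell_s$) with label $1$. This is again an $m$-cover.

Suppose that a subfamily takes the first of these classes $x_s\in\{0,1\}$ times and takes $t_s$ of the others. If its reciprocal sum $\sum_s(x_s+t_sn_s)/(n_s\ell_s)$ is an integer, then $\ell_s\mid x_s+t_sn_s$, and the quotient is congruent to $x_sm_s$ modulo $n_s$. Thus $\sum_sx_sm_s/n_s\in\Z$. Moreover, $x_s=0$ forces $t_s=0$. Hence the new cover also avoids $B$.
\end{remark}

\begin{thebibliography}{GGWZ}

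\bibitem[A]{A} J. L. Alperin, \emph{Loewy structure of permutation modules for $p$-groups}, Quart. J. Math. Oxford (2) \textbf{39} (1988), 129--133.

\bibitem[BBR]{BBR} D. A. M. Barrington, R. Beigel and S. Rudich, \emph{Representing Boolean functions as polynomials modulo composite numbers}, Comput. Complexity \textbf{4} (1994), 367--382.

\bibitem[BST]{BST} D. A. M. Barrington, H. Straubing and D. Th\'erien, \emph{Non-uniform automata over groups}, Inform. and Comput. \textbf{89} (1990), 109--132.

\bibitem[BGG]{BGG} J. Brakensiek, S. Gopi and V. Guruswami, \emph{CSPs with global modular constraints: algorithms and hardness via polynomial representations}, arXiv:1902.04740.

\bibitem[D]{D} V. Dimitrov, \emph{On the strong Davenport constant of nonabelian finite $p$-groups}, Math. Balkanica (N.S.) \textbf{18} (2004), 131--140.

\bibitem[GGWZ]{GGWZ} W. Gao, A. Geroldinger, G. Wang and X. Zeng, \emph{A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant}, arXiv:2611.24775.

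\bibitem[J]{J} S. A. Jennings, \emph{The structure of the group ring of a $p$-group over a modular field}, Trans. Amer. Math. Soc. \textbf{50} (1941), 175--185.

\bibitem[LS]{LS} Q. Li and X. Sun, \emph{On the modulo degree complexity of Boolean functions}, Theoret. Comput. Sci. \textbf{818} (2020), 32--40.

\bibitem[NSZ]{NSZ} M. N\"agele, B. Sudakov and R. Zenklusen, \emph{Submodular minimization under congruency constraints}, arXiv:1707.06212.

\bibitem[O]{O} J. E. Olson, \emph{A combinatorial problem on finite abelian groups, I}, J. Number Theory \textbf{1} (1969), 8--10.

\bibitem[PS]{PS} H. Pan and Z.-W. Sun, \emph{A sharp result on $m$-covers}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3515--3520.

\bibitem[S]{S} Z.-W. Sun, \emph{Zero-sum problems for abelian $p$-groups and covers of the integers by residue classes}, Israel J. Math. \textbf{170} (2009), 235--252.

\bibitem[Z]{Z} M. Z. Zhang, \emph{A note on covering systems of residue classes}, J. Sichuan Univ. (Nat. Sci. Ed.) \textbf{26} (1989), Special Issue, 185--188.

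\end{thebibliography}

\end{document}
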